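# A short proof of Hliněný's theorem for fundamental transversal, lattice path, bicircular and gain-graphic matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funk, Mayhew and Newman proved that counting monadic second-order properties of four classes of matroids can be tested in fixed-parameter tractable time with respect to branch-width. We give a short proof. In each class the input is essentially a graph in which independence is definable. We show that the tree-width of this graph is linearly bounded by the branch-width of the matroid, so Courcelle's theorem applies to it directly.

## 1. Introduction

The logic $\mathit{CMS}_0$ has variables for subsets of the ground set of a matroid. Its atomic formulas are $X\subseteq Y$, $\mathrm{Ind}(X)$ ("$X$ is independent") and $|X|\equiv p \pmod q$. Hliněný [9] proved that, for matroids represented over a fixed finite field, testing a sentence of this logic is fixed-parameter tractable with respect to branch-width. Funk, Mayhew and Newman extended this as follows.

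**Theorem 1** ([8, Theorem 1.2]). *Let $\mathcal M$ be the class of*

- *(i) fundamental transversal matroids,*
- *(ii) lattice path matroids,*
- *(iii) bicircular matroids, or*
- *(iv) $H$-gain-graphic matroids, where $H$ is a finite group.*

*Let $\psi$ be a $\mathit{CMS}_0$ sentence. Whether $M\in\mathcal M$ satisfies $\psi$ can be decided in time $g(\mathrm{bw}(M))\,N^{O(1)}$, where $N$ is the size of the input and $g$ is computable.*

**The previous proof.** To my knowledge, the only earlier proof is the original one. It rests on the theory of decomposition-width and efficiently pigeonhole classes developed in the companion paper [7], and continues with three separate arguments.

- Case (i) uses a system of signatures for matchings, with proofs that signatures can be computed and glued.
- Case (ii) uses a purpose-built tree automaton.
- Cases (iii) and (iv) use a reduction to 3-connected matroids, a bound on the vertex boundaries of their separations, and a replacement argument for circuits.

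**What is new.** We need none of these steps, and we assume no result from [7] or [8]. Each input has an obvious *presentation graph* $\Gamma$, defined in Section 2, and we prove the following.

**Theorem 2.** *In each of the cases (i)–(iv), if $\mathrm{bw}(M)\le k$, where $k\ge1$, then $\mathrm{tw}(\Gamma)\le 20k+4$.*

The algorithm for Theorem 1 then rewrites $\psi$ as a sentence about $\Gamma$ and runs Courcelle's algorithm. It never computes a decomposition or a minor of the matroid.

Cases (i), (iii) and (iv) of Theorem 2 follow from one observation. A low-order separation of $M$ need not come from a small vertex cut of $\Gamma$; this is the obstacle that leads to 3-connectivity in [8, Remark 8.2]. However, a few vertices of each component do meet all of its *cycles* that cross the separation, and this is enough to bound the tree-width (Lemma 3).

**Credits.** Several ingredients have precedents, although we prove what we use.

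- The matching inequality in case (i) is [8, Claim 6.3.1].
- The uniform minor in case (ii) was obtained inductively by Jose and Mayhew [12, Lemma 4.1] and in [8, Proposition 7.1]. We write it down explicitly.
- Vatshelle [19] bounded tree-width in terms of maximum matching width. Hicks and McMurray [11], Mazoit and Thomassé [13], and Hliněný and Whittle [10] compared the width of a graph with that of its cycle matroid. Lemma 3 takes the place of all these theorems. Its proof uses the standard device of orienting a decomposition tree, as in [15].

## 2. Definitions and standard tools

For a matroid $M$ with ground set $E$ and rank function $r$, let $\lambda(U)=r(U)+r(E-U)-r(E)$. A *decomposition* of $E$ is a tree $T$ with leaf set $E$ in which every node has degree 1 or 3. Each edge of $T$ splits $E$ into two *sides*. For $k\ge1$, we have $\mathrm{bw}(M)\le k$ if $|E|\le1$, or if some decomposition has $\lambda(U)+1\le k$ for every side $U$.

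We use two elementary facts [14, Lemma 14.2.2 and Proposition 14.2.3]. Every decomposition has an edge with at least $|E|/3$ elements on each side, and branch-width does not increase on taking minors.

### The inputs and their presentation graphs

The matroids are given as in [8].

**(i)** The input is a bipartite graph $G$ with parts $A$ and $B$. The ground set is $E=A\cup B$, and $X$ is independent if $X\cap A$ can be matched into $B-X$. In particular, $B$ is a basis. We put $\Gamma=G$.

**(ii)** The input is a pair of North–East lattice paths $P,Q$ from the origin, with $P$ never above $Q$. Each has $n$ steps, $m$ of them North. Let $a_j$ and $b_j$ be the positions of the $j$th North step in $Q$ and in $P$, respectively, and let $I_j=\{a_j,a_j+1,\dots,b_j\}$. Both $a_j$ and $b_j$ are strictly increasing in $j$.

The ground set is $E=\{1,\dots,n\}$, and the bases are the sets of North-step positions of the paths between $P$ and $Q$ [2]. That is, they are the sets $\{x_1<\dots<x_m\}$ with $x_j\in I_j$ for all $j$. The graph $\Gamma$ has vertex set $E\cup\{I_1,\dots,I_m\}$, and $x$ is adjacent to $I_j$ when $x\in I_j$.

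**(iii), (iv)** The input is a graph $G$, possibly with loops and parallel edges, and $E=E(G)$. A set $X\subseteq E$ is independent if it contains no balanced cycle and no connected subset of $X$ contains two different cycles.

In (iii), the *balanced* cycles are a listed set of loops. In (iv), each edge $e$ has an orientation and a gain $\sigma(e)\in H$. A cycle is then *balanced* if the product of the gains around it is the identity, where an edge traversed backwards contributes $\sigma(e)^{-1}$.

The graph $\Gamma$ has vertex set $E\cup V(G)$, and each $e\in E$ is adjacent to its one or two ends.

In every case $\Gamma$ is a simple graph, $E\subseteq V(\Gamma)$, and every edge of $\Gamma$ has an end in $E$.

### Two textbook facts about tree-width

A *strict bramble* in a graph is a family of connected subgraphs, any two of which share a vertex. A *cover* of it is a set of vertices meeting every member. In a tree-decomposition, the nodes whose bags meet a given connected subgraph form a subtree. Pairwise intersecting subtrees of a tree have a common node, so

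$$\text{every tree-decomposition has a bag that covers any given strict bramble.}\tag{1}$$

The first fact is the easy approximate converse of (1). It goes back to Robertson and Seymour [16]; see [17] for the exact duality theorem.

**Fact A.** *Let $s\ge1$. If every strict bramble in $\Gamma$ has a cover of size at most $s$, then $\mathrm{tw}(\Gamma)\le4s$.*

The logic $\mathit{CMS}_2$ describes graphs whose vertices and edges carry labels from a fixed finite set. It quantifies over vertices, edges and sets of these. It can test membership, incidence, labels, and cardinalities modulo fixed integers.

**Fact B** (Courcelle [3]; see also [4]). *For each $\mathit{CMS}_2$ sentence $\varphi$, whether $\Gamma$ satisfies $\varphi$ can be decided in time $g(\mathrm{tw}(\Gamma))\,|V(\Gamma)|^{O(1)}$, where $g$ is computable.*

Theorem 1 implies Courcelle's theorem [8, Remark 8.5], so every proof of it must involve something of this strength. The appendix gives the standard proofs of both facts, so that the whole argument is on view.

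## 3. Proof of Theorem 2

Given a partition of $E$ into two sides, call a cycle of $\Gamma$ *mixed* if it contains elements from both sides. A *block* of a graph is a maximal 2-connected subgraph, a bridge, or an isolated vertex.

**Lemma 3.** *Let $\Gamma$ be a simple graph in which every edge has an end in $E\subseteq V(\Gamma)$. Let $T$ be a decomposition of $E$, and let $k\ge1$. Suppose that for each edge $f$ of $T$, some set $S_f$ of at most $k$ vertices of $\Gamma$ meets every cycle that is mixed for the sides of $f$. Then $\mathrm{tw}(\Gamma)\le20k+4$.*

*Proof.* Every cycle contains at least two elements of $E$, and any two vertices of a 2-connected graph lie on a common cycle. Hence:

> $(*)$ Every 2-connected subgraph of $\Gamma-S_f$ contains at least two elements of $E$, and all its elements of $E$ lie on the same side of $f$.

By Fact A, it suffices to show that every strict bramble $\mathcal F$ has a cover of size at most $5k+1$. Suppose that $\mathcal F$ has none.

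For a node $t$ of $T$, let $S_t$ be the union of the sets $S_f$ over the edges $f$ at $t$, so that $|S_t|\le3k$. The blocks of $\Gamma-S_t$, each enlarged by $S_t$, are the bags of a tree-decomposition of $\Gamma$. By (1), there is a block $D_t$ of $\Gamma-S_t$ such that $S_t\cup V(D_t)$ covers $\mathcal F$. Since $3k+2\le5k+1$, this block has at least three vertices, and so is 2-connected.

Apply $(*)$ to $D_t$ and each edge at $t$. Whether or not $t$ is a leaf, it follows that the elements of $E$ in $D_t$ all lie in one component of $T-t$. Let $t$ *choose* the edge leading to that component.

As $T$ has more nodes than edges, some edge $f=tu$ is chosen by both of its ends. Then $D_t$ and $D_u$ are 2-connected subgraphs of $\Gamma-S_f$ that contain elements from opposite sides of $f$. By $(*)$, they lie in different blocks of $\Gamma-S_f$. So some set $Z$ of at most one vertex meets every path from $D_t$ to $D_u$ in $\Gamma-S_f$.

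A member of $\mathcal F$ that avoids $S_t\cup S_u$ is a connected subgraph of $\Gamma-S_f$ meeting both $D_t$ and $D_u$, so it meets $Z$. Thus $S_t\cup S_u\cup Z$ covers $\mathcal F$. At most five edges of $T$ are incident with $t$ or $u$, so this cover has size at most $5k+1$, a contradiction. ∎

If $|E|\le1$, then $\Gamma$ is a forest and Theorem 2 is trivial. So by Lemma 3, Theorem 2 holds whenever the following does:

> $(\dagger)$ For every partition $(U_1,U_2)$ of $E$, some set of at most $\lambda(U_1)+1$ vertices of $\Gamma$ meets every mixed cycle.

### Fundamental transversal matroids

Let $F$ be a maximum matching among the edges of $G$ between $U_1$ and $U_2$. Let $A_i$ be the set of vertices of $A\cap U_i$ covered by $F$. Then $F$ matches $A_i$ into $B-U_i$, so $A_i\cup(B\cap U_i)$ is an independent subset of $U_i$. Therefore

$$\lambda(U_1)\ \ge\ |A_1|+|B\cap U_1|+|A_2|+|B\cap U_2|-|B|\ =\ |F|.$$

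By Kőnig's theorem, some $|F|$ vertices meet every edge between $U_1$ and $U_2$. Every mixed cycle contains such an edge, so $(\dagger)$ holds.

### Bicircular and gain-graphic matroids

Each component of $G$ presents a restriction of $M$, and the tree-width of $\Gamma$ is the maximum over its components. So we may assume that $G$ is connected.

Let $n=|V(G)|$, and let $c_i$ be the number of components of the spanning subgraph $G_i=(V(G),U_i)$, counting isolated vertices. Forests are independent, so $r(U_i)\ge n-c_i$. Each component of an independent set has at most one cycle, so $r(E)\le n$. Hence

$$\lambda(U_1)\ \ge\ n-c_1-c_2 .$$

Form a bipartite multigraph $K$ whose $c_1+c_2$ nodes are the components of $G_1$ and the components of $G_2$. For each $v\in V(G)$, it has an edge $\hat v$ joining the two components that contain $v$. If $u$ and $v$ are adjacent in $G$, then $\hat u$ and $\hat v$ share a node, so $K$ is connected. Fix a spanning tree of $K$, and let $S$ be the set of vertices $v$ for which $\hat v$ is not in the tree. Then

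$$|S|=n-(c_1+c_2-1)\ \le\ \lambda(U_1)+1 .$$

A mixed cycle of $\Gamma$ is the subdivision of a cycle of $G$ that has edges in both $U_1$ and $U_2$. Let $v_1,\dots,v_\ell$ be, in cyclic order, the vertices where this cycle switches between $U_1$ and $U_2$. The segment from $v_j$ to $v_{j+1}$ lies in a single component, alternately of $G_1$ and of $G_2$. So the distinct edges $\hat v_1,\dots,\hat v_\ell$ form a closed trail in $K$. A tree contains no closed trail, so some $v_j$ is in $S$. This proves $(\dagger)$.

### Lattice path matroids

The bags $\{x\}\cup\{I_j: x\in I_j\}$, for $x=1,\dots,n$, form a path-decomposition of $\Gamma$. It therefore suffices to show that each $x$ lies in at most $3k/2$ of the intervals.

Suppose that $x$ lies in exactly $d+1$ intervals, where $d\ge1$. They are consecutive, say $I_{p+1},\dots,I_{p+d+1}$, and $a_{p+d}<a_{p+d+1}\le x\le b_{p+1}$. Put

$$Z=\{a_{p+1}<\dots<a_{p+d}<b_{p+1}<\dots<b_{p+d}\},\qquad C=\{a_1,\dots,a_p\}\cup\{b_{p+d+1},\dots,b_m\}.$$

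Let $Y$ be any $d$-element subset of $Z$. Its $i$th smallest element lies between the $i$th and $(d+i)$th elements of $Z$, that is, in $I_{p+i}$. So $C\cup Y$ is a basis of $M$. Hence $(M/C)|Z$ is the uniform matroid $U_{d,2d}$.

In this minor, $\lambda(U)=\min(|U|,2d-|U|)$. Every decomposition of it has an edge with at least $2d/3$ elements on each side, so $k\ge 2d/3+1$. Thus $d+1\le3k/2$, and the proof of Theorem 2 is complete. ∎

## 4. Proof of Theorem 1

Construct $\Gamma$ and label the vertices that belong to $E$. In (i), also label $A$. In (iii), label the balanced loops. In (iv), label each $e\in E$ with $\sigma(e)$, and label the edge of $\Gamma$ that joins $e$ to its tail. We check that "$X$ is independent" is expressed by a $\mathit{CMS}_2$ formula that depends only on the class.

**(i)** The formula says that some matching covers $X\cap A$ and covers no vertex of $X\cap B$.

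**(ii)** The formula says that some matching covers $X$ and all of $I_1,\dots,I_m$. Every subset of a basis satisfies this.

Conversely, suppose that $x_1<\dots<x_m$ are matched to the intervals in some order. The $j$ elements matched to $I_1,\dots,I_j$ are at most $b_j$, so $x_j\le b_j$. Symmetrically, $x_j\ge a_j$. Hence $\{x_1,\dots,x_m\}$ is a basis.

**(iii), (iv)** It suffices to express the three notions in the definition of independence. The loops of $G$ are the elements of $E$ with only one neighbour in $\Gamma$.

- A set $Y\subseteq E$ is *connected* if it has no partition into two nonempty sets such that no vertex of $G$ is incident with both.
- A *cycle* is a minimal nonempty set $Y\subseteq E$ such that no vertex of $G$ is incident with exactly one non-loop edge of $Y$.
- In (iii), *balance* is read from the labels. In (iv), a cycle $Y$ is balanced exactly when there is a map $\pi\colon V(G)\to H$ with $\pi(\mathrm{head}\,e)=\pi(\mathrm{tail}\,e)\,\sigma(e)$ for all $e\in Y$. Indeed, propagating a value of $\pi$ once around $Y$ multiplies it by the product of the gains. Since $H$ is finite, $\pi$ is described by the $|H|$ set variables $\pi^{-1}(h)$.

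Now restrict every quantifier of $\psi$ to subsets of $E$, and replace each occurrence of $\mathrm{Ind}$ by the formula above. This gives a fixed $\mathit{CMS}_2$ sentence $\varphi$ such that $M$ satisfies $\psi$ if and only if $\Gamma$ satisfies $\varphi$. Theorem 2 and Fact B complete the proof. ∎

**Remarks.**

1. With Bodlaender's algorithm [1], Fact B holds with linear dependence on the size of $\Gamma$. Since $\Gamma$ can be built in time $O(kN)$, Theorem 1 holds with running time $g(\mathrm{bw}(M))\cdot N$.
2. In cases (iii) and (iv), the proof of $(\dagger)$ used only that forests are independent and that $r(E)\le|V(G)|$. So Theorems 1 and 2 also hold for lift matroids of $H$-gain graphs with $H$ finite. In these, a set is independent if it contains at most one cycle and no balanced cycle.

## Appendix. The standard proofs of Facts A and B

Nothing in this appendix is new.

**Proof of Fact A** (after [16]). Given an induced subgraph $\Delta$ of $\Gamma$ and a set $W\subseteq V(\Delta)$ with $|W|\le3s$, we construct a tree-decomposition of $\Delta$ of width at most $4s$ that has $W$ inside one bag. We start with $(\Gamma,\emptyset)$.

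If $|V(\Delta)|\le4s+1$, use a single bag. Otherwise enlarge $W$ to exactly $3s+1$ vertices. The connected subgraphs of $\Delta$ that contain more than half of $W$ form a strict bramble, so they have a cover $S\subseteq V(\Delta)$ with $|S|\le s$.

The components of $\Delta-S$ and the single vertices of $S$ divide $W$ into pieces of size at most $2s$. Some union $W_1$ of pieces has $s<|W_1|\le2s$: take one piece larger than $s$ if there is one, and otherwise add pieces until the size exceeds $s$. So there are a partition $(W_1,W_2)$ of $W$ with $|W_1|,|W_2|\le2s$ and a set $S$ of at most $s$ vertices meeting all $W_1$–$W_2$ paths in $\Delta$. Such a triple can be found by one minimum-cut computation for each partition of $W$.

Take any such triple. If $D$ is the vertex set of a component of $\Delta-S$, then $|W\cap D|\le2s$. So $W_D=(W\cap D)\cup S$ has at most $3s$ vertices, and $D\cup S$ misses a vertex of $W$. Recurse on each pair $(\Delta[D\cup S],W_D)$, and join a bag containing $W_D$ to a common new bag $W\cup S$. This gives the required decomposition.

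Each non-terminal call adds a vertex to its set $W$. No vertex is added twice, because the sets $D-W$ available to the recursive calls are disjoint from $W$ and from each other. So the construction takes time $2^{O(s)}|V(\Gamma)|^{O(1)}$. ∎

**Proof of Fact B.** Run the construction above for $s=1,2,\dots$ until it succeeds. By (1), this happens with $s\le\mathrm{tw}(\Gamma)+1$. Put $w=4s$.

Subdivide each edge by a specially marked vertex that carries its label, and add a bag of size three for it. We may now assume that $\varphi$ refers only to vertices, vertex sets, labels and adjacency.

Root the decomposition tree, and let $t_v$ be the highest node whose bag contains $v$. By repeating bags and inserting subsets of bags, arrange that each node has at most two children and that the nodes $t_v$ are distinct. Working downwards, colour the vertices with $w+1$ colours so that vertices in a common bag get different colours. Label $t_v$ with the label of $v$, the colour of $v$, and the list of colours of the neighbours of $v$ in that bag. Leave all other nodes blank.

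If $uv$ is an edge, then one of $t_u,t_v$ is above the other, say $t_u$, and $u$ lies in every bag from $t_u$ down to $t_v$. It follows that two vertices are adjacent exactly when they can be named $u$ and $v$ so that the colour of $u$ is listed at $t_v$, and $t_u$ is the nearest ancestor of $t_v$ with that colour. This is a monadic second-order condition on the labelled tree. So $\varphi$ translates into a counting monadic second-order sentence about the tree, and this sentence depends only on $\varphi$ and $w$.

Finally, every such sentence is evaluated by a finite bottom-up tree automaton [6, 18]. To see this, treat elements as singleton sets and encode free set variables as extra bits on the nodes. The atomic formulas (inclusion, labels, the child relation and modular counting) are checked by evident automata. Conjunction corresponds to the product of automata, negation to complementation, and an existential quantifier to projection followed by the subset construction. The resulting automaton is computable from $\varphi$ and $w$, and it runs in linear time. ∎

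## References

Basic graph theory (blocks, Kőnig's and Menger's theorems, tree-decompositions) is as in [5].

1. H. L. Bodlaender, A linear-time algorithm for finding tree-decompositions of small treewidth, *SIAM J. Comput.* 25 (1996), 1305–1317.
2. J. Bonin, A. de Mier and M. Noy, Lattice path matroids: enumerative aspects and Tutte polynomials, *J. Combin. Theory Ser. A* 104 (2003), 63–94.
3. B. Courcelle, The monadic second-order logic of graphs. I. Recognizable sets of finite graphs, *Inform. and Comput.* 85 (1990), 12–75.
4. B. Courcelle and J. Engelfriet, *Graph Structure and Monadic Second-Order Logic*, Cambridge University Press, 2012.
5. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
6. J. Doner, Tree acceptors and some of their applications, *J. Comput. System Sci.* 4 (1970), 406–451.
7. D. Funk, D. Mayhew and M. Newman, Tree automata and pigeonhole classes of matroids: I, *Algorithmica* 84 (2022), 1795–1834.
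8. D. Funk, D. Mayhew and M. Newman, Tree automata and pigeonhole classes of matroids: II, *Electron. J. Combin.* 30(3) (2023), P3.6. Numbering follows arXiv:1910.04361.
9. P. Hliněný, Branch-width, parse trees, and monadic second-order logic for matroids, *J. Combin. Theory Ser. B* 96 (2006), 325–351.
10. P. Hliněný and G. Whittle, Matroid tree-width, *European J. Combin.* 27 (2006), 1117–1128; addendum, 30 (2009), 1036–1044.
11. I. V. Hicks and N. B. McMurray Jr., The branchwidth of graphs and their cycle matroids, *J. Combin. Theory Ser. B* 97 (2007), 681–692.
12. M. M. Jose and D. Mayhew, Well-quasi-ordering in lattice path matroids, arXiv:1806.10260.
13. F. Mazoit and S. Thomassé, Branchwidth of graphic matroids, in *Surveys in Combinatorics 2007*, Cambridge University Press, 275–286.
14. J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
15. N. Robertson and P. D. Seymour, Graph minors. X. Obstructions to tree-decomposition, *J. Combin. Theory Ser. B* 52 (1991), 153–190.
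16. N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, *J. Combin. Theory Ser. B* 63 (1995), 65–110.
17. P. D. Seymour and R. Thomas, Graph searching and a min-max theorem for tree-width, *J. Combin. Theory Ser. B* 58 (1993), 22–33.
18. J. W. Thatcher and J. B. Wright, Generalized finite automata theory with an application to a decision problem of second-order logic, *Math. Systems Theory* 2 (1968), 57–81.
19. M. Vatshelle, *New Width Parameters of Graphs*, PhD thesis, University of Bergen, 2012.
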